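# Likelihood asymptotics without filtering: self-exciting, cluster and hidden Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the exact maximum likelihood estimator (MLE) is asymptotically normal and efficient for a broad class of partially observed stationary processes and random fields. The hypotheses can be checked on the complete-data model, and nothing is assumed about the law of the hidden variables given the data. The conclusion holds at every parameter for self-exciting processes with hidden random kernels and for hidden Markov models with non-compact state space. It holds at almost every parameter for Poisson cluster processes in any dimension. An example shows that the exceptional set cannot be removed from the general theorem.

## 1. Introduction

In the ephemerally self-exciting process (ESEP) of Daw and Pender [8], each event raises the arrival rate for a random length of time. Their paper ends by asking for likelihood-based estimation when only the arrival times are recorded.

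The difficulty is common to all partially observed dependent processes. The likelihood is an integral over hidden variables. The standard analysis requires that the conditional law of those variables, and its derivatives in the parameter, forget distant observations. This is hard to prove on non-compact state spaces, and harder still for spatial data.

**Previous results.**

- *Self-exciting processes.* With full observation, likelihood theory runs from Ogata [16] to Duverger and Rousseau [11]. For counts in time bins, Cheysson and Lang [7] prove asymptotic normality of the Whittle estimator when the kernel has a moment of order greater than 2. Chen, Kwan and Stindl [6] approximate the exact likelihood by Monte Carlo and assume its quadratic expansion. An estimation algorithm for hidden birth–death–immigration chains is given in [4].
- *Poisson cluster processes.* Baudin [1] derived the likelihood. The asymptotic theory concerns substitutes built from low-order moments, such as [18, 20].
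- *Hidden Markov models.* The MLE is asymptotically normal for finite state spaces [2] and for transition densities bounded above and below [10, 14]. Douc, Moulines, Olsson and van Handel [9] prove consistency in general and leave asymptotic normality open. They also report that the proof of the general claims in [12] fails.
- *General theory.* Le Cam and Yang [15] show that local asymptotic normality survives loss of information for independent observations, or when suitable "distinguished" statistics are available.

**What is new.** We give one theorem that yields asymptotic normality and efficiency of the exact MLE, Wilks' theorem and the Bernstein–von Mises theorem in all three settings. It answers the question of Daw and Pender. It also covers power-law kernels with infinite mean, binned data, Neyman–Scott processes and stochastic volatility. To my knowledge, neither the general theorem nor these consequences were known.

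The proof begins with superadditivity of Fisher information, familiar in the independent case (see Carlen [5]). This forces the score to be nearly a sum of independent block scores. We then obtain the quadratic expansion from equality in an information inequality. The passage to estimators follows Ibragimov and Has'minskii [13], with tests built from local averages as in [9].

## 2. Results

Let $Y=(Y_z)_{z\in\mathbb Z^d}$ take values in a standard Borel space and be stationary under each $P_\theta$, where $\theta$ ranges over an open set $\Theta\subset\mathbb R^p$. We observe $Y$ on $W_n=\{1,\dots,n\}^d$ and use the likelihood of the stationary model.

All bounds are *locally uniform*: constants and exponents may depend on a compact subset of $\Theta$. We write $\|\cdot\|_q$ for the norm of $L^q(P_\theta)$, and $\alpha(\mathcal A,\mathcal B)=\sup|P(A\cap B)-P(A)P(B)|$ for the strong mixing coefficient. Spatial distances use the sup norm. Closeness of laws means closeness in total variation.

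**(R) Regularity.** The law of $Y_{W_n}$ has a positive density $L_n(\theta)$ that is $C^2$ in $\theta$, and for all $q<\infty$,
$$\|\nabla L_n/L_n\|_q\le C_q n^{d/2},\qquad \|\nabla^2L_n/L_n\|_2\le Cn^d .$$

**(M) Mixing.** For some $a\in(0,1)$, however small,
$$\alpha\big(Y_{W_m},\,(Y_z:\operatorname{dist}(z,W_m)>m^{1-a})\big)\le Cm^{-a}.$$

**(E) Ergodic averages.** If $f$ is bounded and depends on finitely many sites, and $f_z$ denotes its translate by $z$, then for all $q<\infty$,
$$\Big\|\sum_{z\in W_n}(f_z-E_\theta f)\Big\|_q\le C_{f,q}\,n^{d/2}.$$

Say that a quantity *identifies* $\theta$ if it is an injective function of $\theta$ and its derivative in every nonzero direction is nonzero.

**(I) Identifiability.** The collection of the laws of $Y_{W_n}$, $n\ge1$, identifies $\theta$.

**(S) Splicing** (for $d=1$). Given a compact subset of $\Theta$ and $\delta>0$, there are an integer $H$ and a randomized rule with the following property for all $\theta$ in the subset. Let $Y,Y'$ be independent with law $P_\theta$. The rule, which does not depend on $\theta$, reads $(Y_z,Y'_z)_{1\le z\le H}$ and returns $Y''_1,\dots,Y''_H$. The law of $(Y_{\le0},Y''_1,\dots,Y''_H,Y'_{>H})$ is then within $\delta$ of $P_\theta$.

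Put
$$S_n=\nabla\log L_n,\qquad J_n(\theta)=n^{-d}E_\theta[S_nS_n^\top],\qquad \Delta_n=n^{-d/2}S_n(\theta),$$
$$\theta_{n,u}=\theta+n^{-d/2}u,\qquad Z_n(u)=L_n(\theta_{n,u})/L_n(\theta).$$

**Theorem 1.** Assume (R) and (M).

(a) For every $\theta$, the limit $I(\theta)=\lim_nJ_n(\theta)$ exists and $\Delta_n\Rightarrow\mathcal N(0,I(\theta))$.

(b) At every Lebesgue point $\theta$ of $\operatorname{tr}I$, the model is locally asymptotically normal:
$$\log Z_n(u)=u\cdot\Delta_n-\tfrac12u^\top I(\theta)u+o_{P_\theta}(1)\quad\text{for all }u\in\mathbb R^p. \tag{LAN}$$
These points have full Lebesgue measure and include a dense $G_\delta$ set.

(c) If $d=1$ and (S) holds, then (LAN) holds at every $\theta$.

**Theorem 2.** Assume (R), (M), (E) and (I). Let $\hat\theta_n$ be a measurable maximizer of $L_n$ over a compact set $K\subset\Theta$, and let the true value $\theta$ be interior to $K$. Then $I=I(\theta)$ is positive definite, and $\hat u_n=n^{d/2}(\hat\theta_n-\theta)$ is bounded in every $L^q$. If (LAN) holds at $\theta$, then:

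1. $\hat u_n=I^{-1}\Delta_n+o_P(1)\Rightarrow\mathcal N(0,I^{-1})$, with convergence of all moments.
2. $2\log\big(L_n(\hat\theta_n)/L_n(\theta)\big)\Rightarrow\chi^2_p$.
3. For any bounded prior density on $K$ that is positive and continuous at $\theta$, the posterior law of the local parameter $u$ is within $o_P(1)$ of $\mathcal N(\hat u_n,I^{-1})$.

The expansion in item 1 is efficiency in the sense of Hájek and Le Cam [19, Ch. 8].

### Three classes of models

Call a family of laws *smooth* if it has positive densities $f_\theta$ that are $C^\infty$ in $\theta$, and every derivative of $\log f_\theta$ of order at least one has locally bounded moments of all orders under the law at $\theta$. Below, $\nu_\theta$ is a positive $C^\infty$ function.

**A. Poisson cluster processes in $\mathbb R^d$.** Let $\eta$ be a Poisson process with intensity $\nu_\theta\,dx\,M_\theta(d\xi)$, where $(M_\theta)$ is a smooth family on a standard Borel space. Each mark $\xi$ determines a finite point configuration $\Gamma(\xi)$, whose size $|\Gamma|$ has locally bounded moments of all orders. The process $N$ is the superposition of the clusters $x+\Gamma(\xi)$ over $(x,\xi)\in\eta$. Assume that for some $c>0$ one of the following holds:

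- **(A1)** $E(\operatorname{diam}\Gamma)^{d+c}\le C$.
- **(A2)** $\Gamma$ is a Poisson process with intensity $h_\theta(x)\le C(1+|x|)^{-d-c}$.

Let $\kappa_\theta$ be $\nu_\theta$ times the law of $\Gamma$ modulo translations, restricted to nonempty configurations.

**B. Self-exciting processes with hidden random kernels.** Here $N$ is the stationary process on $\mathbb R$ with intensity
$$\nu_\theta+\sum_{t_i<t}h_\theta(\zeta_i,t-t_i),\qquad h_\theta\ge0.$$
The marks $\zeta_i$ are i.i.d. and unobserved, and their law may depend on $\theta$. Thus immigrants arrive at rate $\nu_\theta$, and an event with mark $\zeta$ has children at the ages of a Poisson process $O$ with intensity $h_\theta(\zeta,\cdot)$.

Let $Q_\theta$ be the unconditional law of $O$. Assume that $(Q_\theta)$ is smooth, that $E|O|<1$, and that
$$h_\theta(\zeta,t)\le A_\theta(\zeta)\,t^{-1-c}\qquad(t\ge1)$$
for some $c>0$. Assume also that $|O|$ and $A_\theta(\zeta)$ have locally bounded moments of all orders.

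In classes A and B, $Y_z$ is either the configuration of $N$ in the unit cell $z+(-1,0]^d$ (*exact data*) or its number of points (*count data*).

**C. Hidden Markov models.** Let $X$ be a stationary Markov chain with marginal $\pi_\theta$. Given $X$, the $Y_z$ are independent with densities $g_\theta(X_z,\cdot)$. Both state spaces are closed subsets of Euclidean spaces. Assume that:

- $g_\theta(x,y)$ is positive and continuous in $(\theta,x,y)$;
- the law of $(X_0,X_1,Y_1)$ is smooth;
- $\beta(\ell):=d_{TV}(\operatorname{Law}(X_0,X_\ell),\pi_\theta\otimes\pi_\theta)\le C_r\ell^{-r}$ for all $r$.

**Theorem 3.** All three classes satisfy (R), (M) and (E). Classes B and C satisfy (S). For exact data, (I) holds in class A if $\kappa_\theta$ identifies $\theta$, and in class B if $(\nu_\theta,Q_\theta)$ identifies $\theta$.

The condition for class B is the one that would be needed if the whole genealogy were observed.

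**Corollary 4.** All conclusions of Theorem 2 hold at every interior point of $K$ in the following models, with all rates and shape parameters unknown unless stated otherwise.

1. The stable ESEP observed through arrival times only. More generally, its version with a known batch size and gamma, Weibull or lognormal durations.
2. The Hawkes process with exact data and kernel $\zeta\mu\gamma\sigma^\gamma(\sigma+t)^{-1-\gamma}$, where $0<\mu<1$ and $\gamma,\sigma>0$. Here either $\zeta=1$, or $\zeta$ is a hidden gamma variable with mean one.
3. With count data: the ESEP, the exponential Hawkes process, and the power-law Hawkes process with $\zeta=1$ and any known $\gamma>0$.
4. The stochastic volatility model $X_z=\phi X_{z-1}+\sigma\varepsilon_z$, $Y_z=se^{X_z/2}\varepsilon'_z$, with independent standard normal noises, $|\phi|<1$ and $\sigma,s>0$.

They hold at almost every interior point for Neyman–Scott processes in $\mathbb R^d$ with exact data and Gaussian or Cauchy displacements of unknown scale.

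I do not know whether the exceptional set is empty for these spatial models. In Theorem 1(b) it can be nonempty (Section 9).

## 3. Proof of Theorem 1

### 3.1 Consequences of (R)

Let $f$ be a bounded function of $Y_{W_n}$. By (R) and Fubini's theorem, $\nabla E_\theta f=E_\theta[fS_n]$, and Taylor's formula with integral remainder applies to $E_\theta f$. Hence $ES_n=0$, and the score $S_B$ of any subcube $B\subset W_n$ satisfies
$$E[S_n\mid Y_B]=S_B. \tag{1}$$

Fix $\theta$. Let $P_{n,u}$ be the law of $Y_{W_n}$ at $\theta_{n,u}$. Put $\Delta_n(u)=n^{-d/2}S_n(\theta_{n,u})$ and $\psi(u)=L_n(\theta_{n,u})^{1/2}$. Then
$$\nabla\psi=\tfrac12\Delta_n(u)\psi,\qquad \nabla^2\psi=\Big(\frac{\nabla^2L_n}{2n^dL_n}-\tfrac14\Delta_n(u)\Delta_n(u)^\top\Big)\psi .$$
By (R), both are bounded in $L^2$ of the reference measure, uniformly in $n$. Therefore
$$u\mapsto J_n(\theta_{n,u})=4\int\nabla\psi\,\nabla\psi^\top\quad\text{is Lipschitz, uniformly in }n. \tag{2}$$
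Let $\rho(P,Q)=\int\sqrt{dP\,dQ}$ be the Hellinger affinity. Since $1-\rho(P_{n,0},P_{n,u})=\frac12\int(\psi(u)-\psi(0))^2$, we also have, for $|u|\le1$,
$$\rho(P_{n,0},P_{n,u})=1-\tfrac18u^\top J_n(\theta)u+O(|u|^3),\qquad d_{TV}(P_{n,0},P_{n,u})\le C|u|. \tag{3}$$

### 3.2 The information rate

Put $b=a/(8d)$ and suppose $m^{1+b}\le n\le m^{1+3b}$. Let $g=\lceil m^{1-a}\rceil$ and $k=\lfloor n/(m+g)\rfloor$. Place $k^d$ cubes $B$ of side $m$ in $W_n$, separated by corridors of width $g$, and let $T=\sum_BS_B$.

By (1), $E[S_nS_B^\top]=m^dJ_m$. Hence
$$E(S_n-T)(S_n-T)^\top=n^dJ_n-k^dm^dJ_m+\sum_{B\ne B'}E[S_BS_{B'}^\top].$$
Davydov's inequality $|\operatorname{Cov}(U,V)|\le C\alpha^{1/2}\|U\|_4\|V\|_4$ bounds each term of the last sum by $Cm^{d-a/2}$. Also $k^d\le m^{3a/8}$ and $km/n=1-O(m^{-b})$. Dividing by $n^d$ gives
$$n^{-d}E(S_n-T)(S_n-T)^\top=J_n-J_m+O(m^{-b}). \tag{4}$$
The left side is positive semidefinite, so $J_n\succeq J_m-Cm^{-b}\mathrm{Id}$.

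This inequality extends to all $n\ge m^{1+b}$ when $m$ is large. Put $m_0=m$, and put $m_{j+1}=\lceil m_j^{1+b}\rceil$ as long as $n>m_j^{1+3b}$. Since $(1+b)^2<1+3b$, the relation $n\ge m_j^{1+b}$ is preserved. So (4) applies to each step, and to a final step ending at $n$. Since $m_{j+1}\ge2m_j$, the errors sum to $O(m^{-b})$.

It follows that $\liminf_n w^\top J_nw\ge\limsup_m w^\top J_mw$ for every vector $w$. The $J_n$ are bounded, so they converge, and locally uniformly
$$J_m\preceq I+Cm^{-b}\,\mathrm{Id}. \tag{5}$$
Thus $\operatorname{tr}I$ is locally the supremum of the continuous functions $\operatorname{tr}J_m-Cpm^{-b}$. It is locally bounded and lower semicontinuous. Almost every point is therefore a Lebesgue point, and so is every point of its dense $G_\delta$ set of continuity points.

### 3.3 A Gaussian statistic

Fix $\theta$ and write $I=I(\theta)$. Take $m=\lfloor n^{1/(1+2b)}\rfloor$ above and put $T_n=n^{-d/2}T$, with all scores evaluated at $\theta$. By (4),
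$$\|T_n-\Delta_n\|_2\to0. \tag{6}$$

**Lemma 5.** For every $u$, $T_n\Rightarrow\mathcal N(Iu,I)$ under $P_{n,u}$.

*Proof.* Put $\epsilon=(m/n)^{d/2}$. Then $\epsilon\to0$, $k^d\epsilon^2\to1$ and $\theta_{n,u}=\theta_{m,\epsilon u}$. Fix $s\in\mathbb R^p$ and let $F=e^{i\epsilon s\cdot\Delta_m}-1$.

Complex variables bounded by one have covariance at most $16\alpha$ in modulus. Removing the blocks one at a time and using (M) gives
$$E_{n,u}e^{is\cdot T_n}=(1+E_{m,\epsilon u}F)^{k^d}+O(k^dm^{-a}),$$
and the error tends to zero.

By (3), $E_{m,t\epsilon u}|F|^2\le E_{m,0}|F|^2+C\epsilon=O(\epsilon)$ for $t\in[0,1]$. Expand in the parameter, bounding the remainder by (R) and Cauchy–Schwarz, and then expand the exponential:
$$\begin{aligned}E_{m,\epsilon u}F&=E_{m,0}F+\epsilon\,u\cdot E_{m,0}[F\Delta_m]+O(\epsilon^{5/2})\\&=\epsilon^2\big(i\,s^\top J_mu-\tfrac12s^\top J_ms\big)+O(\epsilon^{5/2}).\end{aligned}$$
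The characteristic function therefore converges to that of $\mathcal N(Iu,I)$. ∎

The case $u=0$, together with (6), proves (a).

### 3.4 Proof of (b)

Let $\theta$ be a Lebesgue point of $\operatorname{tr}I$. The average of $v\mapsto\operatorname{tr}I(\theta_{n,v})$ over any fixed ball then tends to $\operatorname{tr}I$. Apply (5) and (2) on a ball about $u$, and let its radius tend to zero. This gives
$$\limsup_nE_{n,u}|\Delta_n(u)|^2=\limsup_n\operatorname{tr}J_n(\theta_{n,u})\le\operatorname{tr}I\quad\text{for every }u. \tag{7}$$

Let $\chi$ be bounded and continuous, and let $G_v\sim\mathcal N(Iv,I)$. By Lemma 5, the functions $v\mapsto E_{n,v}\chi(T_n)$ converge pointwise to $E\chi(G_v)$. Their gradients are uniformly Lipschitz by (R), so the gradients converge too. The law of $G_v$ has density $\exp(v\cdot x-\frac12v^\top Iv)$ with respect to that of $G_0$. Hence
$$E_{n,u}[\chi(T_n)\Delta_n(u)]\to E[\chi(G_u)(G_u-Iu)].$$

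Let $(D,G)$ be any subsequential weak limit of $(\Delta_n(u),T_n)$ under $P_{n,u}$. By uniform integrability, the last display says that $E[D\mid G]=G-Iu$. By (7),
$$E|D-(G-Iu)|^2=E|D|^2-\operatorname{tr}I\le0.$$
Consequently $R_n(u):=\Delta_n(u)-T_n+Iu$ tends to zero in $P_{n,u}$-probability.

It remains to integrate. Fix $M$ and put
$$\Phi(t)=L_n(\theta_{n,tu})\exp\big(-t\,u\cdot T_n+\tfrac12t^2u^\top Iu\big)\mathbf 1\{|T_n|\le M\}.$$
Then $\Phi'(t)=\Phi(t)\,u\cdot R_n(tu)$. Integrating over $t\in[0,1]$ and over the sample space gives
$$E_\theta\Big[\big|Z_n(u)e^{-u\cdot T_n+u^\top Iu/2}-1\big|;\,|T_n|\le M\Big]\le C_{M,u}\int_0^1E_{n,tu}\big[|R_n(tu)|;\,|T_n|\le M\big]\,dt .$$
The variables on the right are uniformly bounded in $L^2$ and tend to zero in probability. So the right side tends to zero. Tightness of $T_n$ and (6) now give (LAN). ∎

### 3.5 Proof of (c)

Fix $u$, an integer $k>|u|^2$ and $\delta>0$. Take $H$ from (S) for a closed ball about $\theta$. Let $r=\lceil n/k\rceil$, with $n$ so large that $r\ge H$.

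Take independent copies $Y^1,\dots,Y^k$. Splice $Y^1$ to $Y^2$ on $(r,r+H]$, splice the result to $Y^3$ on $(2r,2r+H]$, and so on. The output has law within $k\delta$ of the true law, under both $\theta$ and $\theta_{n,u}$. Its restriction to $W_n$ uses each copy only on an interval of length $m=r+H$.

Affinity is multiplicative over products and does not decrease under a common Markov kernel. Moving one argument by $\delta'$ in total variation changes it by at most $\sqrt{2\delta'}$. Thus, with $v=u\sqrt{m/n}\to u/\sqrt k$,
$$\rho(P_{n,0},P_{n,u})\ge\rho(P_{m,0},P_{m,v})^k-2\sqrt{2k\delta}.$$
Use (3), and let $n\to\infty$, then $\delta\to0$, then $k\to\infty$. We obtain
$$\liminf_nE_\theta\sqrt{Z_n(u)}\ge e^{-u^\top Iu/8}. \tag{8}$$

Let $(Z,G)$ be a subsequential weak limit of $(Z_n(u),T_n)$ under $P_\theta$, and put $\tilde Z=\exp(u\cdot G-\frac12u^\top Iu)$. For bounded continuous $\chi\ge0$, Fatou's lemma and Lemma 5 give $E[Z\chi(G)]\le E[\tilde Z\chi(G)]$. So $E[Z\mid G]\le\tilde Z$.

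The variables $\sqrt{Z_n(u)}$ are bounded in $L^2$. Hence (8) and Jensen's inequality give
$$e^{-u^\top Iu/8}\le E\sqrt Z\le E\sqrt{E[Z\mid G]}\le E\sqrt{\tilde Z}=e^{-u^\top Iu/8}.$$
Equality holds throughout, and strict concavity forces $Z=\tilde Z$. With (6), this is (LAN). ∎

## 4. Proof of Theorem 2

**A separating statistic.** Let $K'\subset\Theta$ be a compact neighbourhood of $K$. We claim that there is a bounded vector-valued function $f$ of finitely many sites, and $c_0>0$, such that
$$|E_{\theta'}f-E_\theta f|\ge c_0|\theta'-\theta|\qquad(\theta'\in K'). \tag{9}$$

By (1), the kernels of the matrices $J_m(\theta)$ decrease with $m$. By (I), their intersection is trivial. So some $J_m(\theta)$ is nonsingular. For large $M$, the mean of $S_m(\theta)\mathbf 1\{|S_m(\theta)|\le M\}$ then has nonsingular Jacobian at $\theta$. This gives (9) near $\theta$.

Every other $\theta'$ is distinguished from $\theta$ by the probability of an event depending on finitely many sites. By continuity, the same event works in a neighbourhood of $\theta'$. By compactness, appending finitely many such indicators proves (9).

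Let $\bar f_n$ be the average of the translates of $f$ that depend only on $Y_{W_n}$. For every $w\in\mathbb R^p$, (9) and (E) give
$$c_0|w|\le\big|E_\theta[(\bar f_n-E_\theta f)\,w\cdot S_n]\big|\le C(w^\top J_nw)^{1/2}.$$
So $I$ is positive definite.

**Tails.** For $R\ge2$ let $A_R=\{n^{d/2}|\bar f_n-E_\theta f|\le c_0R/4\}$. By (E) and (9), for every $r$,
$$P_\theta(A_R^c)\le C_rR^{-r},\qquad P_{n,v}(A_R)\le C_r|v|^{-r}\quad\text{if }|v|\ge R/2,\ \theta_{n,v}\in K'.$$
Fix $q>p$ and define
$$\Xi_R=\int_{|v|\ge R/2,\ \theta_{n,v}\in K'}Z_n(v)\big(1+|\Delta_n(v)|^q\big)\,dv .$$
A change of measure, Cauchy–Schwarz and (R) give, for every $r$,
$$E_\theta[\Xi_R;A_R]\le C\int P_{n,v}(A_R)^{1/2}\,dv\le C_rR^{-r},$$
where the integral is over the same set.

Apply Morrey's inequality on unit balls to $Z_n^{1/q}$, whose gradient is $Z_n^{1/q}\Delta_n(\cdot)/q$. For large $n$ it shows that $Z_n(u)\le C\,\Xi_R$ whenever $|u|\ge R$ and $\theta_{n,u}\in K$. Since $Z_n(\hat u_n)\ge1$,
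$$P_\theta(|\hat u_n|\ge R)\le P_\theta(A_R^c)+C\,E_\theta[\Xi_R;A_R]\le C_rR^{-r}.$$
This proves the moment bounds.

**Local behaviour.** On any fixed ball, the $W^{1,q}$ norm of $Z_n^{1/q}$ has bounded $q$-th moment, by (R). Since $W^{1,q}$ embeds compactly in the continuous functions, $Z_n$ is tight in the uniform norm. So (LAN) improves to
$$\sup_{|u|\le R}\big|Z_n(u)-\exp(u\cdot\Delta_n-\tfrac12u^\top Iu)\big|\to0\quad\text{in probability}.$$
The quadratic form has its unique maximum at $I^{-1}\Delta_n$, with value $\frac12\Delta_n^\top I^{-1}\Delta_n$. With the moment bounds on $\hat u_n$, this proves items 1 and 2.

For item 3, multiply by the prior density and integrate over $|u|\le R$. The remaining integral is at most $C\,\Xi_R$, which tends to zero in probability as $R\to\infty$, uniformly in $n$. ∎

## 5. Tools for the applications

**Lemma 6 (hiding variables).** Suppose $X$ takes values in a standard Borel space and has a smooth family of laws with densities $f_\theta$. Let $Y$ be a function of $X$ that does not depend on $\theta$. Then the laws of $Y$ form a smooth family, whose densities $L_\theta$ satisfy
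$$\partial^jL_\theta/L_\theta=E_\theta[\partial^jf_\theta/f_\theta\mid Y]$$
for every multi-index $j$.

*Proof.* Take the law at a fixed $\theta_*$ as reference measure. On a closed ball $U\subset\Theta$, Sobolev's inequality gives
$$\sup_U|\partial^jf_\theta|\le C\sum_{|i|\le p+1}\int_U|\partial^{i+j}f_\theta|\,d\theta .$$
The right side is integrable. So, for almost every $y$, we may differentiate $L_\theta(y)=E_{\theta_*}[f_\theta\mid Y=y]$ under a regular conditional distribution. Bayes' formula gives the identity, and Jensen's inequality gives the moment bounds. ∎

The same domination holds after multiplication by any variable with locally bounded second moment. This justifies the differentiations of expectations below.

We have $\nabla^2f/f=\nabla^2\log f+\nabla\log f\,\nabla\log f^\top$. So (R) holds whenever $Y_{W_n}$ is a function of smooth complete data whose log-likelihood $\ell_n$ satisfies
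$$\|\nabla\ell_n\|_q\le C_qn^{d/2},\qquad\|\nabla^2\ell_n\|_2\le Cn^d. \tag{10}$$

Poisson processes with intensities $\lambda_1,\lambda_2$ have affinity $\exp(-\frac12\int(\sqrt{\lambda_1}-\sqrt{\lambda_2})^2)$. Since $d_{TV}^2\le1-\rho^2$, their laws satisfy
$$d_{TV}^2\le\int(\lambda_1-\lambda_2)^2/\lambda_2. \tag{11}$$
We also use that a joint law within $\delta$ of some product law is within $3\delta$ of the product of its marginals.

**Lemma 7 (choosing an occurrence).** Let $E_0,\dots,E_{k-1}$ be events of common probability $\pi>0$, and let $R=(k\pi)^{-1}\sum_j\mathbf 1_{E_j}$. The following two laws of $(\omega,J)$ are within $E|R-1|$ of each other.

- Draw $\omega$ from $P$, then draw $J$ uniformly among the events that occur, with $J=0$ if none does.
- Draw $J$ uniformly, then draw $\omega$ from $P(\cdot\mid E_J)$.

In particular, $P$ is within $E|R-1|$ of $k^{-1}\sum_jP(\cdot\mid E_j)$.

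*Proof.* The second law has density $R$ with respect to the first. ∎

## 6. Proof of Theorem 3: cluster processes

Only the proof of (M) uses (A1) or (A2).

**(R).** Take as complete data the points of $\eta$ whose clusters meet $(0,n]^d$. For a given $\xi$, the admissible positions $x$ have volume $V_n(\xi)\le n^d|\Gamma(\xi)|$. If $f_\theta$ is the density of $M_\theta$, the log-likelihood is, up to a term free of $\theta$,
$$\ell_n=\sum_{(x,\xi)}\log\big(\nu_\theta f_\theta(\xi)\big)-\nu_\theta\int V_n\,dM_\theta .$$
Each derivative of the sum is a Poisson integral, and all its cumulants are $O(n^d)$ by Cauchy–Schwarz. Each derivative of the second term is $O(n^d)$. Finally, $E\nabla\ell_n=0$. So the complete data are smooth and (10) holds.

**(E).** Let $F=\sum_{z\in W_n}f_z$. Let $e(x,\xi)$ be $2\|f\|_\infty$ times the number of terms of $F$ whose cells meet $x+\Gamma(\xi)$. Adding that cluster changes $F$ by at most $e(x,\xi)$. Moreover $e\le C|\Gamma|$ and $\int e\,dx\le Cn^d|\Gamma|$.

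Enumerate the unit cells, and let $U_j$ be the sum of $e$ over the points of $\eta$ with $x$ in cell $j$. For each $r$, the $r$-th cumulants of the $U_j$ are nonnegative and bounded, and their sum over $j$ is $O(n^d)$. Hence $\sum_jEU_j^r\le C_rn^d$.

Reveal $\eta$ cell by cell. The martingale differences $D_j$ of $F$ satisfy $|D_j|\le U_j+EU_j$, and $U_j$ is independent of the earlier cells. For even $q$, the Burkholder–Rosenthal inequality gives
$$E|F-EF|^q\le C_q\Big(\sum_jEU_j^2\Big)^{q/2}+C_q\sum_jEU_j^q\le C_q'\,n^{dq/2}.$$

**(M).** Let $B=(0,m]^d$ and $g=m^{1-a}-1$, with $m$ large. Let $B'$ be the set of points at distance at least $g$ from $B$.

Under (A1), the expected number of clusters meeting both $B$ and $B'$ is at most
$$Cm^dE[|\Gamma|;\operatorname{diam}\Gamma\ge g]\le Cm^dg^{-d-c/2},$$
by Hölder's inequality. Deleting these clusters makes the two restrictions of $N$ independent.

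Under (A2), $N$ is Poisson given the cluster centres. Let $D$ be the $g/2$-neighbourhood of $B$. For $y\in B$, let $\Lambda(y)$ be the intensity at $y$ contributed by centres outside $D$. For $y\in B'$, let it be the intensity contributed by centres inside $D$. Replacing $\Lambda$ by its mean makes the two restrictions independent.

Now $\operatorname{Var}\Lambda(y)\le h^*(y)E\Lambda(y)$, where $h^*(y)$ is the supremum of $h_\theta(y-x)$ over the contributing positions $x$. By (11) and Jensen's inequality, the squared total variation cost of the replacement is at most
$$\int_{B\cup B'}h^*(y)\,dy\le Cm^dg^{-d-c}.$$
In both cases (M) follows for small $a$.

**(I).** Let $\Pi_n$ be the intensity measure of the nonempty traces of clusters on $(0,n]^d$, and let $|\Pi_n|$ be its total mass. The law of the exact data is
$$e^{-|\Pi_n|}\sum_{r\ge0}\Pi_n^{*r}/r!,$$
where $*$ denotes superposition. Its mass at the empty configuration determines $|\Pi_n|$. After multiplication by $e^{|\Pi_n|}$, its part on $j$-point configurations equals the $j$-point part of $\Pi_n$ plus a convolution polynomial in the parts with fewer points.

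By induction on $j$, the law of the data determines $\Pi_n$. Differentiating the same identities shows that if the law has zero derivative in some direction, so does $\Pi_n$.

Let $F$ be a bounded translation-invariant function of configurations with $F(\emptyset)=0$. Then
$$n^{-d}\int F\big((x+\Gamma)\cap(0,n]^d\big)\,dx\to F(\Gamma),$$
and the left side is bounded by $\|F\|_\infty|\Gamma|$. By dominated convergence, $n^{-d}\int F\,d\Pi_n\to\int F\,d\kappa_\theta$, and the derivatives converge as well. So if $\kappa_\theta$ identifies $\theta$, then (I) holds. ∎

## 7. Proof of Theorem 3: self-exciting processes

We may assume $c\le1$.

**(R) and (E).** Explore the family of one immigrant in breadth-first order, using i.i.d. pairs $(\zeta_i,O_i)$. Let $\tau$ be its size. The event $\{\tau>j\}$ requires $\sum_{i\le j}|O_i|\ge j$. Since $E|O|<1$ and $|O|$ has all moments, $P(\tau>j)\le C_rj^{-r}$ for every $r$.

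The event $\{\tau\ge i\}$ is independent of $(\zeta_i,O_i)$. So for any function $\varphi$,
$$\Big\|\sum_{i\le\tau}\varphi(\zeta_i,O_i)\Big\|_q\le\|\varphi\|_q\sum_iP(\tau\ge i)^{1/q}\le C_q\|\varphi\|_q. \tag{12}$$
The density of $\xi=(O_1,\dots,O_\tau)$ is the product of the densities of its entries. By (12), its laws form a smooth family. The proofs of (R) and (E) in Section 6 therefore apply.

**(I).** The immigrant is the first point of its cluster. So $\kappa_\theta$ determines $\nu_\theta$ and the law of the descendants' times relative to the immigrant.

Let $D_j$ and $Q_j$ be the parts of this law and of $Q_\theta$ on $j$-point configurations, and let $q_0=Q_\theta(\{\emptyset\})>0$. Then $D_0=Q_0$, and for $j\ge1$,
$$D_j=q_0^{\,j}Q_j+\Psi_j(Q_0,\dots,Q_{j-1}).$$
The first term comes from trees in which all $j$ descendants are children of the root. The other trees contribute $\Psi_j$, a finite sum of images of product measures. By induction, $\kappa_\theta$ determines $(\nu_\theta,Q_\theta)$, and a vanishing directional derivative of $\kappa_\theta$ forces one of $(\nu_\theta,Q_\theta)$. Section 6 now gives (I).

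**(M).** Condition on the events up to time $0$ and their marks. The future is then a cluster process with immigration intensity $\nu_\theta+U(t)$, where
$$U(t)=\sum_{t_i\le0}h_\theta(\zeta_i,t-t_i).$$
The mean of $U(t)$ is at most $\bar\lambda:=EN(0,1]$. The variable $U(t)$ is a Poisson sum over clusters. Cauchy–Schwarz within each cluster and (12) give, for $t\ge1$,
$$\operatorname{Var}U(t)\le\nu_\theta E\Big[\tau\sum_{i\le\tau}\int_t^\infty h_\theta(\zeta_i,s)^2ds\Big]\le Ct^{-1-2c}. \tag{13}$$
Thus the variance is integrable at infinity even when the mean is not.

The diameter of a cluster is at most the sum of its parent–child delays. By subadditivity of $t^{c/2}$ and (12), $E(\operatorname{diam}\Gamma)^{c/2}\le C$.

Given a large $g$, put $s=g^{c/4}$ and modify the future in two ways.

- Delete the clusters generated by the intensity $U$ on $(0,s]$. This affects $(g,\infty)$ with probability at most $Csg^{-c/2}$.
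- Replace $U$ by its mean on $(s,\infty)$. By (11) and (13), this costs at most $Cs^{-c}$ in total variation.

The modified future is independent of the past. So the joint law of $N$ on $(-\infty,0]$ and on $(g,\infty)$ is within $Cg^{-c^2/4}$ of a product law. Applying this on both sides of an interval gives (M).

**(S).** Fix an integer $\ell\ge1$ and let $E_j=\{N(j,j+\ell]=0\}$. This event is observable from either type of data, and its probability is at least $e^{-\bar\lambda\ell}$.

Given $E_0$, the clusters form the original Poisson process restricted to clusters that avoid $(0,\ell]$. So (13) also bounds the conditional variance of $U(t)$. Given $E_0$ and the marked past, the process after time $\ell$ has immigration intensity $\nu_\theta+U(t)$. Replace $U$ by its conditional mean and use (11). This shows that, under $P_\theta(\cdot\mid E_j)$, the joint law of the two sides of the gap is within $C\ell^{-c}$ of the product of its marginals.

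The splicing rule is as follows. Choose $J$ uniformly among the $j\in\{0,\dots,k-1\}$ for which both $Y$ and $Y'$ are empty on $(j,j+\ell]$, with $J=0$ if there is none. Output $Y$ up to $J$ and $Y'$ afterwards. This rule does not involve $\theta$, and we take $H=k+\ell$.

The superposition of the two copies is a process of class B with immigration rate $2\nu_\theta$. So (E) shows that the error in Lemma 7 is $O_\ell(k^{-1/2})$, both for the common gaps and for the gaps of a single copy.

Up to that error, we may take $J$ uniform, and $Y,Y'$ conditionally independent with law $P_\theta(\cdot\mid E_J)$. The output is then within $C\ell^{-c}$ of $k^{-1}\sum_jP_\theta(\cdot\mid E_j)$. By Lemma 7 again, this mixture is within $O_\ell(k^{-1/2})$ of $P_\theta$. Choose $\ell$ large, and then $k$ large. ∎

## 8. Proof of Theorem 3: hidden Markov models

**(R).** Use the laws at a fixed $\theta_*$ as reference measures. Let $f_\theta$ and $r_\theta$ be the densities of $(X_0,X_1,Y_1)$ and of $X_0$. The complete data have density
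$$r_\theta(X_0)\prod_{z=1}^n\frac{f_\theta(X_{z-1},X_z,Y_z)}{r_\theta(X_{z-1})}.$$
By Lemma 6, every logarithmic derivative of each factor has all moments, and the logarithmic gradients of the ratios are martingale differences. Burkholder's inequality and the triangle inequality give (10).

**(M) and (E).** By the Markov property, the joint law of $Y_{\le0}$ and $Y_{\ge\ell}$ is within $\beta(\ell)$ of the product of its marginals. This gives (M).

For (E), we use the following standard bound [17, Ch. 2]. For a bounded, centred, stationary sequence and even $q$, the $q$-th moment of the $n$-th partial sum is at most $Cn^{q/2}$. The constant depends only on $q$, the bound, and $\sum_\ell\ell^{q-2}\alpha(\ell)$.

**(S).** Fix a compact parameter set and $\delta>0$. Choose $\ell$ with $\beta(\ell)\le\delta$. The map $\theta\mapsto\pi_\theta$ is continuous in total variation, so there is a compact set $\mathcal X$ with $\ell\,\pi_\theta(\mathcal X^c)\le\delta$ throughout the parameter set.

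By positivity and continuity, there are a probability measure $\mu_0$ and $\epsilon\in(0,1)$ such that the emission law dominates $\epsilon\mu_0$ for all these $\theta$ and all $x\in\mathcal X$. Generate the observations using independent coins with success probability $\epsilon$:

- If $X_z\in\mathcal X$ and coin $z$ succeeds, draw $Y_z$ from $\mu_0$.
- If $X_z\in\mathcal X$ and the coin fails, draw $Y_z$ from the residual law.
- If $X_z\notin\mathcal X$, draw $Y_z$ from the emission law.

Let $E_j$ be the event that coins $j+1,\dots,j+\ell$ all succeed. Conditioning on $E_j$ does not change the law of the observations at the other sites. The observations at these $\ell$ sites equal independent draws from $\mu_0$, except with probability $\delta$. So the conditional law of $Y$ is within $2\delta$ of the law of
$$\big(Y_{\le j},\ \ell\text{ independent draws from }\mu_0,\ Y'_{>j+\ell}\big).$$
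The splicing rule outputs this sequence, with $j$ uniform in $\{0,\dots,k-1\}$. By Lemma 7 and the law of large numbers for the coins, its law is within $3\delta$ of $P_\theta$ for large $k$. ∎

## 9. Examples and sharpness

### Proof of Corollary 4

**1.** With batch size $r$, jump size $\alpha$ and durations $\zeta=(s_1,\dots,s_r)$, the kernel is $h(\zeta,t)=\frac\alpha r\sum_j\mathbf 1\{t<s_j\}$. Let $g_\theta$ be the duration density. With respect to a fixed measure, $(\zeta,O)$ has density
$$\alpha^{|O|}e^{-\frac\alpha r\sum_js_j}\prod_jg_\theta(s_j).$$
This family is smooth for the listed duration laws, so $(Q_\theta)$ is smooth by Lemma 6. The tail bound holds with $c=1$ and $A=\alpha\max_js_j^2$.

The mean measure of $O$ has density $\alpha P_\theta(s_1>t)$. Its limit at $t=0$ identifies $\alpha$, and its shape identifies the duration parameters.

**2.** The logarithmic derivatives of the density of $(\zeta,O)$ are bounded by multiples of
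$$1+\zeta+|\log\zeta|+\sum_{t\in O}\log(2+t).$$
This variable has all moments, so the family is smooth. The tail bound holds locally with any $c<\gamma$ and $A=C\zeta$. The mean measure of $O$ identifies $(\mu,\sigma,\gamma)$. The identity $\operatorname{Var}|O|=\mu+\mu^2\operatorname{Var}\zeta$ then identifies the variance of the mark.

**3.** These models belong to class B by the same checks. Each has a kernel of the form $(\mu/\sigma)k(\zeta,t/\sigma)$, where $k$ and the law of $\zeta$ are known and $E\int k=1$. The unknown parameter is $(\nu,\mu,\sigma)$.

The counts determine
$$EN(0,1]=\nu E\tau\qquad\text{and}\qquad\lim_nn^{-1}\operatorname{Var}N(0,n]=\nu E\tau^2 .$$
The limit commutes with differentiation, by dominated convergence as in Section 6. With $v=\operatorname{Var}\int k$, the ratio of the two quantities is
$$\frac{E\tau^2}{E\tau}=\frac1{1-\mu}+\frac{\mu+v\mu^2}{(1-\mu)^2}.$$
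This has positive derivative in $\mu$, so $\mu$ and $\nu$ are identified.

Let $G_i$ be the gaps between consecutive points of a cluster at scale $\sigma=1$. Then
$$-\log P(N(0,1]=0)=\nu\Big(1+E\sum_i\min(\sigma G_i,1)\Big).$$
Two siblings can be arbitrarily close, so the derivative in $\sigma$ is positive. This proves (I).

**4.** The logarithmic derivatives of the density of $(X_0,X_1,Y_1)$ are polynomials in Gaussian variables, and $\beta(\ell)$ decays geometrically. We have $\log Y_z^2=\log s^2+X_z+\log(\varepsilon'_z)^2$. The mean, variance and lag-one covariance of this sequence identify, in turn, $s$, $\sigma^2/(1-\phi^2)$ and $\phi$.

**Neyman–Scott processes.** Here $\Gamma$ is Poisson with intensity $\mu k_\sigma$, where $k_\sigma$ is the Gaussian or Cauchy density of scale $\sigma$. Condition (A2) holds with $c=1$. The derivatives of $\log k_\sigma(x)$ in $\sigma$ are polynomial in $x$ in the Gaussian case and bounded in the Cauchy case, so the family is smooth.

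The measure $\kappa_\theta$ determines the intensity $\nu\mu$. It also determines the measure $\nu\mu^2\,k_\sigma*k_\sigma$ of differences between distinct points of a cluster. Together these identify $(\nu,\mu,\sigma)$. ∎

### The exceptional set can be nonempty

We adapt a classical example from filtering theory, which goes back to Blackwell [3]. Let $X_z,X'_z$ be independent signs with mean $\theta\in(-1,1)$, and observe
$$Y_z=(X_{z-1}X_z,\ X'_z).$$
Condition (R) follows from (10). The process is 1-dependent, so (M) and (E) hold. The second coordinate gives (I).

The first coordinate reveals $(X_0,\dots,X_n)$ up to one global sign. At $\theta=0$ we therefore have
$$Z_n(u)=\frac12\Big[\prod_{z=0}^n\Big(1+\frac{uX_z}{\sqrt n}\Big)+\prod_{z=0}^n\Big(1-\frac{uX_z}{\sqrt n}\Big)\Big]\prod_{z=1}^n\Big(1+\frac{uX'_z}{\sqrt n}\Big).$$
Hence $Z_n(u)Z_n(-u)\Rightarrow e^{-2u^2}\cosh^2(uG)$, with $G$ standard normal. Under (LAN) this limit would be constant. So (LAN) fails at $\theta=0$, although (R), (M), (E) and (I) all hold. Theorem 1(b) therefore cannot be extended to every $\theta$, and (S) cannot be dropped from Theorem 1(c).
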